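\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{sketch}{\par\noindent\emph{Proof sketch.}}{\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\po}{\mathrm{po}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Distinct Elements Problem:\\ Sharp Sample Complexity and a Threshold at $\pi k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An urn holds $k$ colored balls, and we wish to estimate the number of colors to within $\Delta$ by drawing with replacement. Wu and Yang left a gap of $\log\log k$ in the number of draws required when $\Delta$ is near $\sqrt k$. We close this gap and find the leading constant. An explicit estimator reaches error $2\sqrt k$ with $(\pi+o(1))k$ draws, and no estimator reaches error $k^{1/2+o(1)}$ with a smaller multiple of $k$. For $2\sqrt k\le\Delta=o(k)$ we determine the sample complexity up to a factor $1+o(1)$, in terms of a harmonic measure. For $1\le\Delta\le\sqrt k$ it is $k\log(k/\Delta^2)+O(k)$. For $\Delta=\epsilon k$ it is of order $k/\log k$ for every fixed $\epsilon<1/2$. Together these results give its order over the whole range.

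The method adapts a duality and two-constants argument from Eriksson's work on unseen species. Since balls come in whole numbers, the analytic function in the dual problem is periodic, and $\pi$ is half its period.
\end{abstract}

\section{Introduction}

A company advertises free samples and receives a large pile of requests, some people having written several times. How many different people are in the pile? Goodman used this example in 1949, when he asked how to estimate the number of classes in a finite population from a sample \cite{goodman}. Databases face the same question when they plan a query, because they need the number of distinct values in a column and cannot afford to scan it \cite{charikar}. It is now called the distinct elements problem.

The problem has two close relatives. In the unseen species problem one predicts how many new classes further sampling will reveal. In support size estimation one counts the atoms of a distribution whose non-zero probabilities are at least $1/k$. The distinct elements problem adds the information that every probability is an \emph{integer multiple} of $1/k$. This matters a great deal. Without it, a number of draws proportional to $k$ leaves an error of $k\exp(-\Theta(\sqrt{\log k}))$ \cite{wy-support}. With it, as we show, $\pi k$ draws leave an error of order $\sqrt k$.

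\subsection{The Distinct Elements Problem}

An urn contains $k$ balls, where $k$ is known. They have $S$ distinct colors, with multiplicities $j_1,\ldots,j_S\ge1$ summing to $k$. We draw $n$ balls with replacement and see only their colors.

\begin{defn}
The \textbf{sample complexity} $n^*(k,\Delta)$ is the least $n$ for which some, possibly randomized, estimator satisfies $P(|\hat S-S|\ge\Delta)\le0.1$ for every urn with $k$ balls.
\end{defn}

No draws are needed when $\Delta\ge k/2$. As usual it is convenient to make the number of draws a Poisson variable with mean $\lambda k$, and we call $\lambda$ the \emph{rate}. The counts $N_i\sim\Po(\lambda j_i)$ of the colors are then independent. Let $\phi_N$ be the number of colors seen exactly $N$ times, and let $\mathcal R(k,\lambda)$ be the minimax mean squared error at rate $\lambda$. Logarithms are natural, and limits are taken as $k\to\infty$.

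\subsection{Previous Work and Our Contribution}

The best previous bounds that we know for draws with replacement are those proved or collected by Wu and Yang \cite{wy-distinct}. We distinguish small, intermediate and large errors, meaning roughly $\Delta\le\sqrt k$, $\sqrt k\le\Delta\ll k$ and $\Delta\asymp k$. Table \ref{tab} gives an overview.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Error $\Delta$ & Previous bounds \cite{wy-distinct} & This paper\\
\midrule
$1\le\Delta\le\sqrt k\log^{-\epsilon}k$ & $\Theta(k\log\frac k{\Delta^2})$ & $k\log\frac k{\Delta^2}+O(k)$\\[2pt]
$2\sqrt k$ & $\Omega(k)$, $O(k\log\log k)$ & $(\pi+o(1))k$\\[2pt]
$k^{1/2+\epsilon}\le\Delta=o(k)$ & $\Theta(\frac k{\log k}\log\frac k\Delta)$ & $(1+o(1))\,k\,\omega^{-1}\big(\frac{2\log(k/\Delta)}{\log k}\big)$\\[2pt]
$\epsilon k$, $\epsilon$ near $\frac12$ & $k^{1-o(1)}$, $O(\frac k{\log k})$ & $\Theta(\frac k{\log k})$\\
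\bottomrule
\end{tabular}
\caption{Bounds on $n^*(k,\Delta)$. The function $\omega$ is given in Definition \ref{def:omega}.}
\label{tab}
\end{table}

\subsubsection{Small Error}
Wu and Yang use polynomial interpolation at the integers. This is of optimal order until $\Delta$ approaches $\sqrt k$, where it needs $k\log\log k$ draws against a lower bound of $k$. They left open which is correct. We give an unbiased estimator in closed form which shows that the lower bound is correct, and which is optimal to within $O(k)$ draws for all $1\le\Delta\le\sqrt k$.

\subsubsection{Intermediate Error}
Polyanskiy and Wu \cite{pw} studied a different scheme, in which each ball is inspected once with probability $p$. They found the minimax mean squared error to be $k^{2-\min\{1,p/(1-p)\}}$ up to logarithms. Their upper bound does not carry over to draws with replacement, where a ball drawn twice cannot be told from two balls of one color. We prove that
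\[
\mathcal R(k,\lambda)=k^{2-\omega(\lambda)+o(1)}
\]
for every fixed $\lambda$. Here $\omega$ increases strictly from $0$ to $1$ on $[0,\pi]$ and is constant afterwards. We also obtain the leading constant of the sample complexity throughout this regime.

\subsubsection{Large Error}
Raskhodnikova, Ron, Shpilka and Smith \cite{rrss} proved a lower bound of $k^{1-o(1)}$, and Valiant and Valiant \cite{vv} identified $k/\log k$ as the relevant order. The matching lower bound in \cite{wy-distinct} requires $\Delta/k$ to be below a small constant. We extend it to every constant below $1/2$.

\subsubsection{Method}
Our starting point is Eriksson's treatment of the unseen species problem \cite{eriksson}. He defines a linear estimator by minimizing a convex bound on its worst case error, passes by a minimax theorem to a problem about signed measures, and bounds their Laplace transforms by a two-constants argument. Earlier uses of duality and complex analysis in this way are due to Moitra and Saks \cite{ms}, Polyanskiy, Suresh and Wu \cite{psw} and Polyanskiy and Wu \cite{pw}.

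We follow the same three steps. What is new is that the transform is periodic, so that it is small on a whole row of discs, which touch when $\lambda=\pi$. The lower bounds run the argument backwards and turn analytic functions into pairs of random urns. The comparison of two priors through Poisson fingerprints is standard \cite{rrss,valiant,wy-distinct}, and near-extremal analytic functions were used for lower bounds in \cite{psw,pw}.

\subsection{Structure}
Section \ref{sec:linear} sets up the dual problem and defines $\omega$. Sections \ref{sec:small}, \ref{sec:inter} and \ref{sec:large} treat small, intermediate and large errors. The main text contains sketches only, and complete proofs are in the appendix.

\section{Linear Estimators and Periodicity}\label{sec:linear}

\begin{defn}
An estimator is \textbf{linear} if it has the form
\[
\hat S^{(H)}=\sum_{i=1}^SH(N_i)=\sum_{N\ge1}H(N)\phi_N
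\]
for some $H:\mathbb Z_{\ge0}\to\mathbb R$ with $H(0)=0$.
\end{defn}

Write $\po(x,N)=e^{-x}x^N/N!$. For bounded $H$ define the convex functional
\[
G(H):=\max_{1\le j\le k}\frac1j\Big|1-\sum_{N\ge1}H(N)\po(\lambda j,N)\Big|+\frac{\|H\|_\infty}{\sqrt k}.
\]
The first term is the worst bias per ball and the second controls the standard deviation. For a real sequence $f$ let $p_N(f):=\sum_jf_j\po(\lambda j,N)$.

\begin{prop}\label{prop:dual}
For every urn, $\E[(\hat S^{(H)}-S)^2]\le k^2G(H)^2$. The functional $G$ has a minimizer $H^*$, and
\[
G(H^*)=\max\Big\{\sum_{j=1}^kf_j:\ \sum_{j=1}^kj|f_j|\le1,\ \sum_{N\ge1}|p_N(f)|\le k^{-1/2}\Big\}.
\]
\end{prop}

Given a feasible $f$, set $f_0=-\sum_{j\ge1}f_j$. The Laplace transform $\sum_{j\ge0}f_je^{-ju}$ is bounded on $\re u\ge0$, and the objective is minus its value at $+\infty$. The second constraint makes it small on the disc $|u-\lambda|\le\lambda$. Since $j$ is an integer, the transform has period $2\pi i$, so we use the variable $w=e^{-u}$.

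\begin{defn}\label{def:omega}
For $\lambda>0$ let
\[
T_\lambda:=\{e^{-u}:|u-\lambda|\le\lambda\}=\{e^{-\lambda(1-z)}:|z|\le1\}.
\]
Let $\omega(\lambda)$ be the probability that planar Brownian motion started at $0$ meets $T_\lambda$ before leaving the unit disc. Set $\omega(0)=0$.
\end{defn}

The set $T_\lambda$ touches the unit circle only at $1$. As $\lambda$ grows it wraps around the origin, and it encloses the origin once $\lambda\ge\pi$.

\begin{prop}\label{prop:omega}
The function $\omega$ is continuous and strictly increasing on $[0,\pi]$, and equals $1$ on $[\pi,\infty)$. For $0<\lambda\le\pi$,
\[
\frac{\lambda}{1+\lambda^2}\le\omega(\lambda)\le\lambda .
\]
\end{prop}

We write $\omega^{-1}:[0,1]\to[0,\pi]$ for the inverse.

\section{Small Error}\label{sec:small}

\subsection{An Unbiased Estimator}

When $T_\lambda$ encloses the origin, the value there is an average over a circle inside $T_\lambda$. This suggests a closed formula:
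\begin{equation}\label{eq:sinc}
\hat S^{\circ}:=\sum_{N\ge1}\phi_N+\frac13\Big(\frac\pi\lambda\Big)^2\phi_2-\frac15\Big(\frac\pi\lambda\Big)^4\phi_4+\frac17\Big(\frac\pi\lambda\Big)^6\phi_6-\cdots.
\end{equation}

\begin{thm}\label{thm:sinc}
The estimator $\hat S^\circ$ is unbiased for every urn and every $\lambda>0$. If $\lambda\ge\pi$, then
\[
\E[(\hat S^\circ-S)^2]\le\frac{k}{2\pi}e^{\pi-\lambda}.
\]
\end{thm}

\begin{sketch}
The bias contributed by a color with $j$ balls is $-e^{-\lambda j}\sin(\pi j)/(\pi j)$, which vanishes because $j$ is a positive integer. The coefficients in (\ref{eq:sinc}) are bounded precisely when $\lambda\ge\pi$.
\end{sketch}

\subsection{Minimax Optimality}

\begin{thm}\label{thm:small}
Uniformly in $1\le\Delta\le\sqrt k$,
\[
n^*(k,\Delta)=k\log\frac k{\Delta^2}+O(k).
\]
\end{thm}

\begin{sketch}
For the lower bound, let half the balls have colors of their own. The number of these that are missed fluctuates by about $\sqrt{ke^{-\lambda}}$, which conceals any smaller change in $S$.
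\end{sketch}

\section{Intermediate Error}\label{sec:inter}

\subsection{Finite Sample Guarantees}

For $\lambda<\pi$ some bias has to be accepted, and we use the minimizer of $G$.

\begin{thm}\label{thm:upper}
For all $k\ge1$, all $\lambda>0$ and every urn,
\[
\E[(\hat S^{(H^*)}-S)^2]\le4k^{2-\omega(\lambda)}.
\]
\end{thm}

\begin{sketch}
A feasible point of the dual problem gives a polynomial which is at most $2$ on the unit disc and at most $2k^{-1/2}$ on $T_\lambda$. The two-constants theorem bounds its value at the origin.
\end{sketch}

\begin{rmk}
The proof applies whenever each ball is observed an independent number of times with a common generating function $\psi$. One replaces $T_\lambda$ by the image of the closed unit disc under $\psi$. For $\psi(z)=1-p+pz$ this image is a disc, and we recover the exponent $\min\{1,p/(1-p)\}$ of \cite{pw}.
\end{rmk}

\subsection{Minimax Optimality}

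The following is our main result.

\begin{thm}\label{thm:main}
Suppose that $2\sqrt k\le\Delta=o(k)$, and let $\theta:=2\log(k/\Delta)/\log k$. Then
\[
n^*(k,\Delta)=(1+o(1))\,k\,\omega^{-1}(\theta).
\]
\end{thm}

\begin{sketch}
For the lower bound take an analytic function which nearly attains equality in the two-constants theorem. Its positive and negative Taylor coefficients serve as the intensities of two random urns. Its smallness on $T_\lambda$ makes the samples indistinguishable, and its value at the origin separates the numbers of colors. One very common color absorbs the remaining balls, so that both urns hold exactly $k$.
\end{sketch}

We record the two ends of the range, and then the same result in terms of risk.

\begin{cor}\label{cor:ends}
If $2\sqrt k\le\Delta\le k^{1/2+o(1)}$, then $n^*(k,\Delta)=(\pi+o(1))k$. If $\Delta=k^{1-o(1)}$ and $\Delta=o(k)$, then
\[
n^*(k,\Delta)=(2+o(1))\frac{k}{\log k}\log\frac k\Delta .
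\]
\end{cor}

\begin{cor}\label{cor:risk}
For fixed $\lambda<\pi$ we have $\mathcal R(k,\lambda)=k^{2-\omega(\lambda)+o(1)}$, with $\omega(\lambda)<1$. For fixed $\lambda\ge\pi$ we have $\mathcal R(k,\lambda)\asymp k$.
\end{cor}

\section{Large Error}\label{sec:large}

\begin{thm}\label{thm:large}
For every fixed $\epsilon\in(0,\frac12)$, $n^*(k,\epsilon k)\asymp k/\log k$, with constants depending on $\epsilon$.
\end{thm}

\begin{sketch}
We begin with two urns, one having all colors distinct and the other having many balls of each color. They correspond to the function $1-w^J$. We multiply it by a factor which is tiny on $T_\lambda$ but changes the Taylor coefficients very little.
\end{sketch}

Combining the three regimes gives a single formula.

\begin{cor}\label{cor:all}
Fix $\epsilon<\frac12$. For large $k$, uniformly in $1\le\Delta\le\epsilon k$,
\[
n^*(k,\Delta)\asymp\frac k{\log k}\log\frac k\Delta+k\max\Big\{0,\log\frac k{\Delta^2}\Big\}.
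\]
\end{cor}

In two windows we have determined the order but not the leading constant. These are $\Delta=c\sqrt k$ with fixed $c<2$, and $\Delta=\epsilon k$ with fixed $\epsilon$.

\appendix
\section{Proofs}

\subsection{General Facts}

Write $\ell:=\log k$. The letters $c$ and $C$ denote positive absolute constants. We use the following facts throughout.

\begin{itemize}
\item[(F1)] Give the colors of an urn distinct labels chosen uniformly from $\{1,\ldots,k\}$. Then the law of the sample, given the multiset of non-zero counts, does not depend on the urn. In lower bounds it therefore suffices to compare the laws of any statistic which determines this multiset.

\item[(F2)] Two vectors of independent Poisson variables, with means $(x_N)$ and $(y_N)$, have Hellinger affinity $\exp(-\frac12\sum_N(\sqrt{x_N}-\sqrt{y_N})^2)$. Hence their total variation distance satisfies
\[
d_{\rm TV}^2\le\sum_N(\sqrt{x_N}-\sqrt{y_N})^2\le\sum_N\frac{(x_N-y_N)^2}{y_N}.
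\]

\item[(F3)] Let $v(w)=\sum_jv_jw^j$ be analytic in the unit disc, and write $\|v\|_2^2=\sum_j|v_j|^2$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{j\ge1}|v_j|\le2\|v'\|_2,\qquad\sum_{j\ge1}j^2|v_j|\le C\max_{1\le i\le3}\sup_{|w|<1}|v^{(i)}(w)|.
\]

\item[(F4)] (Two-constants theorem \cite[Section 4.3]{ransford}.) If a polynomial $F$ satisfies $|F|\le A$ on the closed unit disc and $|F|\le\delta$ on $T_\lambda$, then $|F(0)|\le\delta^{\omega(\lambda)}A^{1-\omega(\lambda)}$.
\end{itemize}

Call $\Delta$ \emph{attainable} at rate $\lambda$ if some estimator has $P(|\hat S-S|\ge\Delta)\le0.05$ for every urn. Call it \emph{out of reach} if every estimator has $P(|\hat S-S|\ge\Delta)\ge0.3$ for some urn.

\begin{lem}\label{lem:depo}
If $\Delta$ is attainable at rate $\lambda$, then $n^*(k,\Delta)\le\lambda k+5\sqrt{\lambda k}+1$. If it is out of reach, then $n^*(k,\Delta)>\lambda k-5\sqrt{\lambda k}$.
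\end{lem}

\begin{proof}
A $\Po(\lambda k)$ variable is within $5\sqrt{\lambda k}$ of its mean with probability at least $0.96$. For the first claim, generate such a variable and use only that many draws. This fails with probability at most $0.05+0.04$. If the second claim were false, we could use the first $n^*$ of the Poisson number of draws and fail with probability at most $0.1+0.04$.
\end{proof}

\subsection{Linear Estimators and Periodicity}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $b(H)$ be the first term of $G(H)$. The bias is at most $\sum_ij_ib(H)=kb(H)$ in absolute value. By independence the variance is at most $S\|H\|_\infty^2\le k\|H\|_\infty^2$. This gives the first claim.

A minimizing sequence for $G$ is bounded in $\|\cdot\|_\infty$, so it has a pointwise convergent subsequence. Along this subsequence $b$ converges, by dominated convergence, and $\|\cdot\|_\infty$ is lower semicontinuous. The limit is therefore a minimizer.

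Let $K=\{f\in\mathbb R^k:\sum_jj|f_j|\le1\}$. Then $G(H)=\max_{f\in K}L(H,f)$, where
\[
L(H,f):=\sum_{j=1}^kf_j-\sum_{N\ge1}H(N)p_N(f)+k^{-1/2}\|H\|_\infty .
\]
The set $K$ is compact and convex, and $L$ is continuous, affine in $f$ and convex in $H$. Sion's minimax theorem \cite{sion} thus gives $\inf_H\max_fL=\max_f\inf_HL$. The inner infimum is $\sum_jf_j$ if $\sum_{N\ge1}|p_N(f)|\le k^{-1/2}$, and is $-\infty$ otherwise.
\end{proof}

Let $Q(w):=\re\frac{1+w}{1-w}$. The partial fraction expansion of $\coth$ gives
\begin{equation}\label{eq:coth}
Q(e^{-u})=\re\coth\frac u2=\sum_{m\in\mathbb Z}\frac{2\re u}{|u+2\pi im|^2},\qquad\re u>0.
\end{equation}
The disc $|u-\lambda|\le\lambda$ is the set where $|u|^2\le2\lambda\re u$. Keeping only the term $m=0$, we obtain for every $\lambda>0$
\begin{equation}\label{eq:Q}
Q\ge1/\lambda\quad\text{on }T_\lambda\setminus\{1\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
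Let $\Gamma$ be the Brownian path up to its first visit to the unit circle. It is compact and almost surely avoids the point $1$. The sets $T_\lambda$ increase with $\lambda$. If $\lambda\ge\pi$, the disc $|u-\lambda|\le\lambda$ contains the segment $\lambda+i[-\pi,\pi]$. Then $T_\lambda$ contains the circle $|w|=e^{-\lambda}$, so $\omega(\lambda)=1$.

\emph{Bounds.} Let $\lambda\le\pi$. If $|\im u|\le\pi$, the terms with $m\ne0$ in (\ref{eq:coth}) sum to at most
\[
\frac{4\re u}{\pi^2}\sum_{m\ge1}\frac1{(2m-1)^2}=\frac{\re u}2 .
\]
The boundary of $T_\lambda$ lies in the image of the circle $|u-\lambda|=\lambda$, on which $\re u\le2\lambda$. So $1/\lambda\le Q\le1/\lambda+\lambda$ on $\partial T_\lambda\setminus\{1\}$. Off $T_\lambda$ the term $m=0$ is at most $1/\lambda$, and $Q\le3$ for $|w|\le\frac12$. Hence $Q$ is bounded on the part of the unit disc outside $T_\lambda$. It is also harmonic, and it vanishes on the unit circle away from $1$. Optional stopping gives
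\[
\omega(\lambda)/\lambda\le Q(0)=1\le\omega(\lambda)(1/\lambda+\lambda).
\]
These are the stated bounds, and they imply continuity at $0$.

\emph{Continuity.} We have $T_\lambda=\bigcap_{\mu>\lambda}T_\mu$. By compactness, $\Gamma$ meets $T_\lambda$ if it meets every $T_\mu$ with $\mu>\lambda$. This gives continuity from the right. Suppose next that $\Gamma$ meets $T_\lambda$ at a point other than $1$. The image of the open disc $|u-\lambda|<\lambda$ contains a small cone with vertex at this point. By the strong Markov property the path almost surely enters that image at once. The image lies in $\bigcup_{\mu<\lambda}T_\mu$, which gives continuity from the left.

\emph{Strict monotonicity.} Let $0<\lambda<\mu\le\pi$. The set $T_\lambda$ meets the real axis in $[e^{-2\lambda},1]$, and $e^{-\lambda-\mu}$ is an interior point of $T_\mu$. With positive probability, Brownian motion closely follows the real axis from $0$ to $e^{-\lambda-\mu}$ and then back to $-2$. Such a path meets $T_\mu$ and leaves the unit disc without meeting $T_\lambda$.
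\end{proof}

\subsection{Small Error}

\begin{proof}[Proof of Theorem \ref{thm:sinc}]
Define
\[
h(N):=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\frac{iy}\lambda\Big)^Ndy .
\]
Then $h$ vanishes at odd $N$, and $h(2m)=(-1)^m(\pi/\lambda)^{2m}/(2m+1)$. In particular $h(0)=1$, so $\hat S^\circ=\hat S^{(1-h)}$ and $\hat S^\circ-S=-\sum_ih(N_i)$. For $N\sim\Po(\lambda j)$ we have $\E z^N=e^{-\lambda j(1-z)}$. Therefore, for every integer $j\ge1$,
\[
\E h(N)=\frac{e^{-\lambda j}}{2\pi}\int_{-\pi}^\pi e^{ijy}dy=0 .
\]
Now let $\lambda\ge\pi$, so that $\pi^2j/\lambda\le\pi j$. Then
\[
\E h(N)^2=e^{-\lambda j}\sum_{m\ge0}\frac{(\pi^2j/\lambda)^{2m}}{(2m)!\,(2m+1)^2}\le e^{-\lambda j}\frac{\sinh(\pi j)}{\pi j}\le\frac{e^{\pi-\lambda}}{2\pi}.
\]
Summing over the at most $k$ independent colors completes the proof.
\end{proof}

\begin{lem}\label{lem:twourns}
There is an absolute constant $c_1>0$ such that $\Delta$ is out of reach at rate $\lambda$ whenever $\lambda\ge1$ and $1\le\Delta^2\le c_1ke^{-\lambda}$.
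\end{lem}

\begin{proof}
Let $m=\lfloor k/2\rfloor$ and $D=\lceil2\Delta\rceil\le3\Delta$. For small $c_1$ we have $D\le k/4$. The first urn has $m$ balls with colors of their own, and the second has $m+D$. In each urn all remaining balls share one further color. The two values of $S$ differ by $D\ge2\Delta$.

Let $X$ be the number of single-ball colors seen, and let $N_0$ be the count of the large color. They are independent. Given $X$, the non-zero counts of the single-ball colors have the same law in both urns. By (F1) it suffices to compare the laws of $(X,N_0)$.

With $q=1-e^{-\lambda}\ge\frac12$, the variable $X$ is $\mathrm{Bin}(m,q)$ or $\mathrm{Bin}(m+D,q)$. The second law is that of the first plus an independent shift of at most $D$. A binomial law is unimodal, so a unit shift moves it in total variation by its largest atom. For $\mathrm{Bin}(m,q)$ this atom is at most $C/\sqrt{mq(1-q)}$. The two laws of $X$ are therefore within $C\Delta/\sqrt{ke^{-\lambda}}\le C\sqrt{c_1}$ of each other. By (F2), the two laws of $N_0$ are within $CD\sqrt{\lambda/k}\le C\sqrt{c_1}$.

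For small $c_1$ the total distance is at most $0.4$. The failure probabilities of any estimator on the two urns then sum to at least $0.6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\lambda=\log(80k/\Delta^2)\ge\pi$. Since $e^\pi/(2\pi)<4$, Theorem \ref{thm:sinc} bounds the mean squared error by $\Delta^2/20$. So $\Delta$ is attainable, by Markov's inequality.

For the lower bound take $\lambda=\log(c_1k/\Delta^2)$. If $\lambda<1$, then $\log(k/\Delta^2)=O(1)$ and there is nothing to prove. Otherwise Lemma \ref{lem:twourns} shows that $\Delta$ is out of reach. In both directions Lemma \ref{lem:depo} costs only $O(\sqrt{k\ell})$ draws.
\end{proof}

\subsection{Intermediate Error}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $f$ be feasible in Proposition \ref{prop:dual}. Put $f_0=-\sum_{j=1}^kf_j$ and $F(w)=\sum_{j=0}^kf_jw^j$. Then $F(1)=0$, and $|F|\le2$ on the closed unit disc. Expanding the exponentials and subtracting the value at $z=1$ gives
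\[
F(e^{-\lambda(1-z)})=\sum_{N\ge1}p_N(f)(z^N-1).
\]
Hence $|F|\le2k^{-1/2}$ on $T_\lambda$. By (F4), $|f_0|=|F(0)|\le2k^{-\omega(\lambda)/2}$. Thus $G(H^*)\le2k^{-\omega(\lambda)/2}$, and Proposition \ref{prop:dual} gives the result.
\end{proof}

The remaining lower bounds rest on two lemmas. We state them, deduce Theorem \ref{thm:main}, and then prove them. From now on $\gamma:=1/\ell$ and $\lambda':=(1+\gamma)\lambda$.

\begin{lem}\label{lem:witness}
Fix $\kappa\in(0,\frac12)$. For each $k$ let $\lambda\in[\ell^{-2},\pi]$, and let $F(w)=\sum_{j\ge0}a_jw^j$ have real coefficients. Suppose that
\begin{itemize}
\item[(i)] $\sum_jj|a_j|\le2-\kappa$,
\item[(ii)] $\lambda\sum_jj^2|a_j|\to0$,
\item[(iii)] $|F|\le k^{-1/2}\ell^{-8}$ on $T_{\lambda'}$,
\item[(iv)] $\sqrt k\,|a_0|\to\infty$.
\end{itemize}
Then, for large $k$, every $\Delta\le(\frac12-\kappa)k|a_0|$ is out of reach at rate $\lambda$.
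\end{lem}

The second lemma is a form of the classical fact that the exponent in the two-constants theorem cannot be improved.

\begin{lem}\label{lem:blaschke}
Let $\mu,\eta>0$. There are $\rho>1$, $b>0$ and a function $B$, analytic on $|w|\le\rho$ with real Taylor coefficients, such that
\[
|B|\le1\text{ on }|w|\le\rho,\qquad|B|\le e^{-b}\text{ on }T_\mu,\qquad|B(0)|\ge e^{-b(\omega(\mu)+\eta)}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\Delta=k^{1-\theta/2}$, that $\theta\le1$ and that $\theta\ell\to\infty$. By Proposition \ref{prop:omega}, $\omega^{-1}(x)/x$ extends to a positive continuous function on $[0,1]$ with value $1$ at $0$.

\emph{Upper bound.} Let $\theta'=\min\{1,\theta+2\log9/\ell\}$ and $\lambda=\omega^{-1}(\theta')$. Since $\theta'/\theta\to1$, we have $\lambda=(1+o(1))\omega^{-1}(\theta)$. If $\theta'<1$, Theorem \ref{thm:upper} bounds the mean squared error by $4\Delta^2/81$. If $\theta'=1$, then $\lambda=\pi$, and Theorem \ref{thm:sinc} bounds it by $k/(2\pi)\le\Delta^2/(8\pi)$. Both bounds are below $0.05\Delta^2$. So $\Delta$ is attainable and Lemma \ref{lem:depo} applies.

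\emph{Lower bound.} By passing to subsequences we may assume that $\theta\to\theta_0\in[0,1]$. We use Lemma \ref{lem:witness} with $\kappa=\frac14$, and we write $L:=\ell/2+8\log\ell$, so that $e^{-L}=k^{-1/2}\ell^{-8}$.

Suppose first that $\theta_0>0$, and fix any $\lambda\in(0,\omega^{-1}(\theta_0))$. By continuity there are $\mu>\lambda$ and $\eta>0$ with $\omega(\mu)+\eta<\theta_0$. Take $B$, $b$ and $\rho$ from Lemma \ref{lem:blaschke}, and set
\[
F:=\ell^{-1}B^{\lceil L/b\rceil}.
\]
Cauchy's estimate gives $|a_j|\le\ell^{-1}\rho^{-j}$, which implies (i) and (ii) for large $k$. Eventually $T_{\lambda'}\subset T_\mu$, which implies (iii). Finally,
\[
k|a_0|\ge k^{1-(\omega(\mu)+\eta)/2-o(1)},
\]
and this is of larger order than both $\sqrt k$ and $\Delta$. So $\Delta$ is out of reach at rate $\lambda$, and $n^*\ge(\lambda-o(1))k$ by Lemma \ref{lem:depo}. Now let $\lambda\uparrow\omega^{-1}(\theta_0)$.

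Suppose next that $\theta_0=0$. Fix $\eta\in(0,1)$ and take $\lambda=(1-\eta)\theta$, which is eventually in $[\ell^{-2},\pi]$. Put $a=\lambda'L$ and
\[
F(w):=\frac{c_2}{(1+a)^3}(1-w)^6\exp\Big(-a\frac{1+w}{1-w}\Big).
\]
In the unit disc the exponential factor is bounded by $1$. For $i\le3$, its $i$th derivative is bounded by $C(1+a)^i|1-w|^{-2i}$. So the first three derivatives of $F$ are bounded by $Cc_2$. By (F3) we can fix an absolute constant $c_2\in(0,2^{-6}]$ such that $\sum_jj^2|a_j|\le1$. This gives (i), and also (ii) because $\lambda\to0$. By (\ref{eq:Q}), $|F|\le e^{-a/\lambda'}=e^{-L}$ on $T_{\lambda'}$, which is (iii).

We have $a=(1-\eta+o(1))\log(k/\Delta)$ and $\log(k/\Delta)\to\infty$. Hence $a_0=c_2(1+a)^{-3}e^{-a}$ is of larger order than $\Delta/k$, and (iv) follows. So $\Delta$ is out of reach, and $n^*\ge(1-\eta-o(1))\theta k$. Since $\omega^{-1}(\theta)/\theta\to1$, letting $\eta\downarrow0$ finishes the proof.
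\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:witness}]
Let $\delta=k^{-1/2}\ell^{-8}$ and $f_j=a_je^{-\lambda\gamma j}$. Define
\[
\Pi(z):=F(e^{-\lambda'+\lambda z})=\sum_{j\ge0}f_je^{-\lambda j(1-z)}=\sum_{N\ge0}p_Nz^N,\qquad p_N=p_N(f).
\]
For $|z|\le1+\gamma$ the argument of $F$ lies in $T_{\lambda'}$, so $|\Pi(z)|\le\delta$. We have $\Pi(1)=\sum_{j\ge0}f_j$ and $\Pi'(1)=\lambda\sum_jjf_j$. Cauchy's estimates at $0$ and at $1$ therefore give
\begin{equation}\label{eq:cauchy}
|p_N|\le\delta(1+\gamma)^{-N},\qquad\Big|\sum_{j\ge0}f_j\Big|\le\delta,\qquad\Big|\sum_jjf_j\Big|\le\frac\delta{\lambda\gamma}\le k^{-1/2}\ell^{-5}.
\end{equation}

\emph{The priors.} Let $f_j^\pm=\max\{\pm f_j,0\}$. Under the prior labelled $\pm$, draw independent variables
\[
Y_j\sim\Po\big(k(\gamma j^{-4}+f_j^\pm)\big),\qquad j\ge1,
\]
and put $M=\sum_jjY_j$. Create $Y_j$ colors with $j$ balls each, and call these the small colors. If $M<k$, complete the urn with one more color having $k-M$ balls. Otherwise use any fixed urn.

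Since $\sum_jjf_j^\pm=\frac12(\sum_jj|f_j|\pm\sum_jjf_j)$, conditions (i) and (ii) and the bounds (\ref{eq:cauchy}) give, for large $k$,
\[
\E_\pm M\le(1-\kappa/3)k,\qquad|\E_+M-\E_-M|\le\sqrt k\,\ell^{-5},
\]
\[
\mathrm{Var}_\pm M\le k\Big(2\gamma+\sum_jj^2|a_j|\Big)=o(k/\lambda).
\]
As $1/\lambda\le\ell^2$, the event $M<k$ has probability $1-o(1)$. Moreover, with $\bar M=\E_+M$, we have $\E_\pm|M-\bar M|=o(\sqrt{k/\lambda})$.

\emph{The last color.} Given the $Y_j$ and the counts of the small colors, the count of the last color is $\Po(\lambda(k-M))$ on the event $M<k$. By (F2) this law is within
\[
\frac{\lambda|M-\bar M|}{\sqrt{\lambda(k-\bar M)}}
\]
of $\Po(\lambda(k-\bar M))$. The expectation of this bound is $o(1)$. So, at a cost of $o(1)$ in total variation, we may replace this count by an independent variable with the same law under both priors.

\emph{The small colors.} For $N\ge1$, count the small colors seen exactly $N$ times. By the marking property of Poisson variables, these numbers are independent and Poisson. Their means under the two priors differ by $kp_N$, and both means are at least $kq_N$, where
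\[
q_N:=\gamma\sum_{j\ge1}j^{-4}\po(\lambda j,N).
\]
Keep only the term $j=\lceil N/\lambda\rceil$. For this term $N\le\lambda j\le N+\pi$, so $j\le5N/\lambda$ and $\po(\lambda j,N)\ge e^{-\pi}\po(N,N)\ge cN^{-1/2}$. Hence $q_N\ge c\gamma\lambda^4N^{-5}$. By (F2) and (\ref{eq:cauchy}), the squared total variation distance is at most
\[
k\sum_{N\ge1}\frac{p_N^2}{q_N}\le\frac{Ck\delta^2}{\gamma\lambda^4}\sum_{N\ge1}N^5(1+\gamma)^{-2N}\le\frac{Ck\delta^2}{\gamma^7\lambda^4}\le\frac C\ell .
\]
With (F1), this shows that the laws of the sample under the two priors are at distance $o(1)$.

\emph{Separation.} On the event $M<k$ we have $S=1+\sum_jY_j$. The sum is Poisson with mean at most $k$. By (\ref{eq:cauchy}) its two means differ by
\[
k\Big|\sum_{j\ge1}f_j\Big|\ge k|a_0|-k\delta=(1-o(1))k|a_0|.
\]
By (iv), $S$ is within $o(k|a_0|)$ of the relevant mean with probability $1-o(1)$. Compare an estimator with the midpoint of the two means. If its error is below $(\frac12-\kappa)k|a_0|$, this comparison identifies the prior, except on an event of probability $o(1)$. The failure probabilities of the estimator under the two priors must therefore sum to at least $1-o(1)$. For large $k$ one of them exceeds $0.3$, and so does the failure probability for some urn.
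\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blaschke}]
Write $T=T_\mu$, and let $\tau\in(0,\frac12)$ be small. For $\rho>1$, let $U_\rho(w)$ be the probability that Brownian motion from $w$ meets $T$ before the circle of radius $\rho$. As $\rho\downarrow1$ the exit times decrease almost surely to the exit time of the unit disc. Since $T$ is compact, it follows that $U_\rho(0)\downarrow\omega(\mu)$. Fix $\rho$ with $U_\rho(0)\le\omega(\mu)+\tau$.

The set $T$ is compact and connected and has more than one point, so all its points are regular. The function $U_\rho$ is thus continuous and superharmonic on $|w|<\rho$. It equals $1$ on $T$, is harmonic off $T$, and tends to $0$ at the circle. By the Poisson--Jensen formula \cite[Section 4.5]{ransford}, it is the Green potential of a finite positive measure $\nu$ on $T$:
\[
U_\rho(w)=\int g(w,\zeta)\,d\nu(\zeta),\qquad g(w,\zeta)=\log\Big|\frac{\rho^2-\bar\zeta w}{\rho(w-\zeta)}\Big|.
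\]
The truncation $g_A=\min\{g,A\}$ is continuous on $T\times T$. As $A\to\infty$, the integrals $\int g_A(w,\zeta)\,d\nu(\zeta)$ increase to $1$ for $w\in T$. The convergence is uniform by Dini's theorem. Fix $A$ such that they are at least $1-\tau$ on $T$.

Let $|\nu|$ be the total mass of $\nu$. Approximate $\nu$ weakly by measures $\frac{|\nu|}d\sum_{i=1}^d\delta_{\zeta_i}$ with $\zeta_i\in T$. The kernel $g_A$ is uniformly continuous, and $g(0,\cdot)$ is continuous on $T$ because $0\notin T$. So for a suitable choice of points,
\[
\frac{|\nu|}d\sum_ig(w,\zeta_i)\ge1-2\tau\quad(w\in T),\qquad\frac{|\nu|}d\sum_ig(0,\zeta_i)\le\omega(\mu)+2\tau .
\]
Let
\[
B_0(w)=\prod_{i=1}^d\frac{\rho(w-\zeta_i)}{\rho^2-\bar\zeta_iw},\qquad B(w)=B_0(w)\overline{B_0(\bar w)} .
\]
Then $B$ has real Taylor coefficients and is bounded by $1$ on $|w|\le\rho$. Put $b=2(1-2\tau)d/|\nu|$. Since $T$ is symmetric about the real axis, $|B|\le e^{-b}$ on $T$. Also
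\[
-\log|B(0)|\le b\,\frac{\omega(\mu)+2\tau}{1-2\tau}.
\]
Taking $\tau$ small enough proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:ends} and \ref{cor:risk}]
Corollary \ref{cor:ends} consists of the cases $\theta\to1$ and $\theta\to0$ of Theorem \ref{thm:main}.

Let $\lambda<\pi$, and fix $\theta\in(\omega(\lambda),1)$. The proof of Theorem \ref{thm:main} shows that $k^{1-\theta/2}$ is out of reach at rate $\lambda$ for large $k$. Hence $\mathcal R(k,\lambda)\ge0.3k^{2-\theta}$, and Theorem \ref{thm:upper} supplies the matching upper bound. For $\lambda\ge\pi$, use Theorem \ref{thm:sinc} and Lemma \ref{lem:twourns}.
\end{proof}

\subsection{Large Error}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For the upper bound take $\lambda=4\log(9/\epsilon)/\ell$. For large $k$ we have $\lambda\le1$, so $\omega(\lambda)\ge\lambda/2$. Theorem \ref{thm:upper} then bounds the mean squared error by $4(\epsilon k)^2/81$, and Lemma \ref{lem:depo} applies.

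For the lower bound fix $\kappa>0$ with $\epsilon\le\frac12-2\kappa$, and an integer $J>1/\kappa$. For $a>0$ define
\[
s=\frac a{1-w},\qquad\Psi(s)=\frac{e^{-s}}{(1+s)^4},\qquad V(w)=(1-w^J)\Psi(s).
\]
In the unit disc $\re s>0$. There $\Psi$ and its first two derivatives are bounded by $C|1+s|^{-4}$.

Let $\|\cdot\|_W$ denote the sum of the absolute values of the Taylor coefficients. We have
\[
V(w)-(1-w^J)=(1+w+\cdots+w^{J-1})v(w),\qquad v(w):=(1-w)(\Psi(s)-1).
\]
The derivative $v'(w)=1-\Psi(s)+s\Psi'(s)$ is bounded uniformly in $a$. As $a\to0$ it tends to $0$ at every point of the unit circle other than $1$, and $v(0)\to0$ as well. By dominated convergence and (F3), $\|v\|_W\to0$. Therefore $\|V\|_W\to2$ and $\int_0^1V\to J/(J+1)>1-\kappa$. Fix $a>0$, depending only on $\kappa$ and $J$, such that $\|V\|_W\le2+\kappa$ and $\int_0^1V\ge1-\kappa$.

We now apply Lemma \ref{lem:witness} with
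\[
\lambda=\frac a{2\ell},\qquad F(w)=(1-\kappa)\int_w^1V(\zeta)\,d\zeta .
\]
Here $F$ does not depend on $k$. Condition (i) holds because
\[
\sum_jj|a_j|=(1-\kappa)\|V\|_W\le2-\kappa .
\]
Since $ds/dw=s^2/a$, the functions $V$, $V'$ and $V''$ are bounded in the unit disc. By (F3), $\sum_jj^2|a_j|$ is finite, and (ii) follows from $\lambda\to0$.

On $T_{\lambda'}\setminus\{1\}$, the bound (\ref{eq:Q}) gives
\[
\re s=\frac a2(1+Q)\ge\frac a{2\lambda'}\ge\ell-1,
\]
so that $|V|\le2e/k$. Any point $e^{-u}$ with $|u-\lambda'|\le\lambda'$ is joined to $1$ by the path $e^{-tu}$, $0\le t\le1$. This path stays in $T_{\lambda'}$ and has length at most $2\lambda'$. Hence $|F|\le4e\lambda'/k$ on $T_{\lambda'}$, which gives (iii). Finally $a_0\ge(1-\kappa)^2\ge1-2\kappa$, which gives (iv).

Since $(\frac12-\kappa)(1-2\kappa)\ge\epsilon$, the error $\epsilon k$ is out of reach at rate $a/(2\ell)$. Lemma \ref{lem:depo} completes the proof.
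\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
It suffices to show that every sequence of pairs $(k,\Delta)$ with $k\to\infty$ has a subsequence along which the two sides are comparable. Note that $n^*$ is non-increasing in $\Delta$. Along some subsequence one of the following holds.
\begin{itemize}
\item $\Delta\le2\sqrt k$. Then $n^*\ge(\pi-o(1))k$ by Corollary \ref{cor:ends}. Together with Theorem \ref{thm:small} this gives $n^*\asymp k+k\max\{0,\log(k/\Delta^2)\}$.
\item $2\sqrt k\le\Delta=o(k)$. Then Theorem \ref{thm:main} applies, and $\omega^{-1}(\theta)\asymp\theta$ by Proposition \ref{prop:omega}.
\item $\Delta/k$ is bounded away from zero. Then Theorem \ref{thm:large} gives $n^*\asymp k/\log k$.
\end{itemize}
In each case this agrees with the stated formula.
\end{proof}

\end{document}
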